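\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\Ind}{\mathcal{I}}
\newcommand{\Types}{\mathcal{T}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\VCG}{\mathrm{VCG}}
\newcommand{\Look}{\mathrm{Look}}
\newcommand{\Lad}{\mathrm{Lad}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Approximate Revenue Monotonicity Beyond Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

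\maketitle

\begin{abstract}
An auctioneer is handed a value distribution for every bidder. The distributions of an unknown set of ``green'' bidders are right, while the remaining ``red'' bidders may bid anything. Arsenis, Drosis and Kleinberg showed that Myerson's mechanism is sure to earn the optimal revenue of the green bidders exactly when the feasibility constraint is a matroid. We determine, for every downward-closed constraint, the precise fraction of this benchmark that the mechanism guarantees. For a constraint of rank $r$ the fraction is either zero or at least $1/r$. It is positive for some non-matroids, which answers a question of those authors. We then give randomized truthful mechanisms that guarantee a fraction $1/(4k-1)$ on every intersection of $k$ matroids, and $\Omega(\log\log r/\log r)$ on every downward-closed constraint. The last guarantee holds even if the red bidders see the green values before bidding. Against such bidders it is the best possible for truthful mechanisms, up to a constant factor.
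\end{abstract}

\section{Introduction}

Myerson's optimal auction~\cite{Mye81} takes the bidders' value distributions as its input, and its optimality depends on that input being right. Arsenis, Drosis and Kleinberg~\cite{ADK20} proposed a simple model in which it is only partly right. The {\em green} bidders draw their values independently from the distributions given to the auctioneer. The {\em red} bidders submit arbitrary bids. The auctioneer cannot see the colors, yet would like to earn as much as an optimal auction held among the green bidders alone.

The main result of~\cite{ADK20} is that Myerson's mechanism, run as though everybody were green, always meets this benchmark if and only if the feasible sets of winners form a matroid. This leaves every other market without a guarantee, and the paper closes with two questions. Can Myerson's mechanism be made to lose an unbounded factor on {\em every} non-matroid? And can some other mechanism secure a constant fraction of the benchmark?

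In this paper we replace the characterization by an exact formula. To each downward-closed market $\Mat$ we attach a number $\gamma(\Mat)\in[0,1]$, defined from the set system alone, and prove that it equals the worst-case ratio between the revenue of Myerson's mechanism and the benchmark (Theorem~\ref{thm:exact}). The formula answers the first question in the negative. We have $\gamma(\Mat)>0$ exactly when any bidder can be added to any feasible set at the cost of evicting at most one member. This class of markets is strictly larger than the matroids. Within it $\gamma(\Mat)\ge 1/r$, where the rank $r$ is the largest size of a feasible set, and this bound is attained.

The reason single evictions matter is that a red winner can be relied upon to pay only for the competition that she keeps out {\em by herself}. If a green bidder stays blocked after any one red winner leaves, then no red winner pays for excluding him. This suggests ignoring bidders at random, as proposed in~\cite{ADK20}, so that a blocking group is sometimes cut down to one essential member. When blocking groups are large and redundant, the auctioneer can instead post prices of her own. These ideas lead to three results on the second question.
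\begin{itemize}
\item On an intersection of $k$ matroids, running Myerson's mechanism on a random subset of the bidders, sampled at a random rate, guarantees a fraction $1/(4k-1)$ of the benchmark (Theorem~\ref{thm:intersection}). For bipartite matchings this is $1/7$, whereas Myerson's mechanism guarantees nothing even on a path with three edges.
\item On every downward-closed market of rank $r$, a truthful mechanism guarantees a fraction $\Omega(\log\log r/\log r)$ (Theorem~\ref{thm:general}). It needs no regularity assumption, and it tolerates {\em adaptive} red bidders, who see the green values before they bid.
\item Against adaptive red bidders, there are markets of rank $r$ on which every truthful mechanism is limited to a fraction $O(\log\log r/\log r)$ (Theorem~\ref{thm:lower}). On matroids, by contrast, a constant fraction remains achievable (Proposition~\ref{prop:matroid}).
\end{itemize}
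Thus the optimal loss against adaptive red bidders is $\Theta(\log r/\log\log r)$. The red bidders of~\cite{ADK20} are not adaptive. All our guarantees apply to them, but Theorem~\ref{thm:lower} does not, and we do not settle whether a constant is achievable against them on arbitrary markets.

\subsection{Related Work}

The closest work is~\cite{ADK20}, whose model draws on the secretary problem with red and green elements of Bradac et al.~\cite{BGSZ20}. We know of no earlier guarantee in this model outside matroids. Adversaries who act after seeing the random part of the input are customary in {\em semi-random models}; see, e.g., Feige and Kilian~\cite{FK01}.

Other notions of {\em revenue monotonicity} also single out matroids. Dughmi, Roughgarden and Sundararajan~\cite{DRS09} showed this for the revenue of VCG. Devanur, Huang and Psomas~\cite{DHP16} proved that on matroids Myerson's mechanism loses no revenue when the true distributions dominate the specified ones. Chen et al.~\cite{CHMY22} proved the converse, together with an approximate version for general markets when the two sets of distributions are close. Closeness is also the premise of~\cite{BCD19,GJZ21,MMPT23}, whereas red bids need not resemble their specified distributions. The single-eviction property above was stated in~\cite{DRS09} as a characterization of matroids, and~\cite{ADK20} gave a counterexample to that statement. Corollary~\ref{cor:trichotomy} identifies what the property does characterize.

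Our mechanisms use several known tools. Sampling at a rate of order $1/k$ to cope with $k$ constraints appears in the work of Feldman, Harshaw and Karbasi~\cite{FHK17}. The lookahead auction is due to Ronen~\cite{Ron01} and was extended to matroids by Chawla, Fu and Karlin~\cite{CFK14}. A single random price is the standard route to a logarithmic loss~\cite{BIK07,BBM08}, and we take from Babaioff, Immorlica and Kleinberg~\cite{BIK07} the idea of reading the price scale off the highest bid in a sample. Our additional $\log\log r$ factor comes from randomizing the prices independently across bidders and fitting them to the specified distributions.

Our lower bound uses equal-revenue distributions, as is usual in {\em prior-free auction design}; see, e.g., Goel, Khani and Paes Leme~\cite{GKP15}. Its market comes from the proof by Herwig and Lascar~\cite{HL00} of Hrushovski's extension theorem for graphs~\cite{Hru92}. Afshinmehr et al.~\cite{AAA26} recently proved a tight bound of similar form, $\Theta(\log n/\log\log n)$, also using geometric tiers of values. It concerns a different problem, the welfare of clock auctions, and their lower bound does not apply to general truthful mechanisms.

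\section{Preliminaries}

\subsection{Set Systems and Matroids}

A {\em market} is a pair $\Mat=(E,\Ind)$, where $E$ is a finite nonempty set of bidders and $\Ind\subseteq 2^E$ is a downward-closed family of {\em feasible} sets. Bidders who can never win may be deleted, so we assume that all singletons are feasible. The {\em rank} of $\Mat$ is $r=\max_{S\in\Ind}|S|$. We write $S+i$ for $S\cup\{i\}$ and $S-i$ for $S\setminus\{i\}$. For a nonnegative weight vector $w$ we put
\[
w(S)=\sum_{i\in S}w_i,\qquad f(w)=\max_{S\in\Ind}w(S),
\]
and we let $w_X$ be the vector that agrees with $w$ on $X$ and is zero elsewhere.

The market is a {\em matroid} if, whenever $S,T\in\Ind$ and $|S|<|T|$, some $i\in T\setminus S$ has $S+i\in\Ind$. We use the usual notions of independent set, basis, circuit and span, the submodularity of the rank function $\rk$, and the greedy algorithm~\cite{Oxl11}. A market is an {\em intersection of $k$ matroids} if its feasible sets are the common independent sets of $k$ matroids on $E$.

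The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:evict}
Let $W,B$ be disjoint independent sets of a matroid, let $u\ge0$ be a weight vector, and let $m$ be a positive integer. For each $Z\subseteq W$ one can choose $Q(Z)\subseteq B$ such that $Z\cup(B\setminus Q(Z))$ is independent, and such that $\E[u(Q(Z))]\le u(B)/m$ when $Z$ contains each element of $W$ independently with probability $1/m$.
\end{lemma}

The second is a standard comparison in the increasing convex order, with an error term.

\begin{lemma}\label{lem:compare}
Let $X$ and $Y$ be random vectors indexed by $E$, each with independent, nonnegative, integrable coordinates. If $\E(X_i-t)^+\le\E(Y_i-t)^++\delta_i$ for all $i$ and all $t\ge0$, then $\E f(X)\le\E f(Y)+\sum_i\delta_i$.
\end{lemma}

\subsection{Optimal Mechanism Design}

Each bidder $i$ has a {\em specified distribution} $F_i$ on $[0,\infty)$ with finite mean. It may be irregular or have atoms. We write $q_i(z)=\Pr_{v_i\sim F_i}[v_i\ge z]$. As in~\cite{ADK20}, bids lie in the supports of the specified distributions.

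Given bids $b$, a mechanism selects a feasible set of winners, possibly at random. Let $x_i(b)$ be the probability that $i$ wins, $p_i(b)$ her expected payment, and $\Rev(b)=\sum_ip_i(b)$. The mechanism is {\em truthful} if, whatever the others bid, a bidder with value $v_i$ maximizes $v_ix_i-p_i$ by bidding $v_i$, and this maximum is nonnegative. Our impossibility results cover all such mechanisms. The mechanisms we construct are truthful for every outcome of their coins. In a deterministic mechanism, a bidder's {\em critical bid} is the infimum of the bids with which she wins.

\begin{lemma}[\cite{Mye81}; see also~\cite{Elk07,Har}]\label{lem:myerson}
The ironed virtual value function $\phi_i$ of $F_i$ is nondecreasing and satisfies $\phi_i(z)\le z$. If the other bids are fixed and $v_i\sim F_i$, then every truthful mechanism has $\E[p_i]\le\E[\phi_i(v_i)x_i]$. Equality holds if the mechanism is deterministic, charges winners their critical bids, and depends on $v_i$ only through $\phi_i(v_i)$.
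\end{lemma}

Myerson's mechanism, MyerOPT, selects a feasible set of maximum total virtual value and charges critical bids. Ties are broken by a fixed order on the feasible sets. By downward closure no winner has negative virtual value. Hence, with
\[
u_i=\max\{\phi_i(b_i),0\},
\]
the winners have total weight $f(u)$. For $G\subseteq E$, let $\OPT(G)$ be the optimal expected revenue when only $G$ takes part and its values are independent draws from the $F_i$. Lemma~\ref{lem:myerson} gives $\OPT(G)=\E f(u_G)$, attained by MyerOPT on $G$. In particular, a posted price is optimal for a single bidder.

\section{The Exact Guarantee of Myerson's Mechanism}\label{sec:exact}

The bidders are partitioned into a green set $G$ and a red set $R$. Green bidders bid their values $v_i\sim F_i$, drawn independently. A mechanism may depend on the market and on the specified distributions, but not on the partition.

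\begin{definition}\label{def:rmmb}
A mechanism is {\em $c$-RMMB} on $\Mat$ if, for all specified distributions, all partitions $(G,R)$ and all fixed red bids $b_R$,
\[
\E[\Rev(v_G,b_R)]\ \ge\ c\cdot\OPT(G).
\]
It is {\em adaptively $c$-RMMB} if the same holds when $b_R$ is any function of $v_G$, possibly a randomized one, that is independent of the mechanism's coins.
\end{definition}

For MyerOPT, being $1$-RMMB is the property called {\em revenue monotonicity under misspecified bidders} in~\cite{ADK20}. Until Section~\ref{sec:general} the red bids are fixed.

We first bound the revenue in terms of the weights $u$. Suppose that MyerOPT is run on a set $X\subseteq E$ and selects $W$. For $i\in W$ define
\[
\tau_i=u_i-\bigl(f(u_X)-f(u_{X-i})\bigr)\ \le\ u_i .
\]
This is the VCG payment of $i$ for the weights $u$. The following lemma is the accounting used in~\cite{ADK20}, stated for an arbitrary market.

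\begin{lemma}\label{lem:credit}
The expected revenue of MyerOPT on $X$ is at least $\E[u(W\cap G)+\tau(W\cap R)]$, and hence at least $\E[\tau(W)]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:myerson}, the green bidders pay $\E[u(W\cap G)]$ in expectation. Let $i$ be a red winner. Suppose that she would also win by bidding $z$, the set of winners then being $W'$. Optimality of $W'$ for the new bids gives
\[
f(u_{X-i})\le\phi_i(z)+u(W'-i)\le\phi_i(z)+f(u_X)-u_i .
\]
So $z\ge\phi_i(z)\ge\tau_i$, and her critical bid is at least $\tau_i$.
\end{proof}

To see what the worst case should be, picture a feasible set $A$ of red bidders who bid so much that all of them win, and green bidders with known values $w$, where $w$ vanishes on $A$. The green winners pay
\[
h_A(w)=\max\{w(S):A\subseteq S\in\Ind\}.
\]
A red bidder $a$ may pay as little as the green value that her departure would let in. The total is then
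\[
D_A(w)=h_A(w)+\sum_{a\in A}\bigl(h_{A-a}(w)-h_A(w)\bigr),
\]
in which every term is nonnegative. Define
\[
\gamma(\Mat)=\min\bigl\{D_A(w):\ A,B\in\Ind \text{ disjoint},\ \ w\ge0\text{ vanishes outside }B,\ \ w(B)=1\bigr\}.
\]
The minimum exists by compactness, and taking $A=\emptyset$ shows that $\gamma(\Mat)\le1$. No other instance is worse than these.

\begin{theorem}\label{thm:exact}
On every market $\Mat$, MyerOPT is $c$-RMMB if and only if $c\le\gamma(\Mat)$.
\end{theorem}

\begin{proof}
We first prove the guarantee. Fix the bids and let $W$ be the set of winners. Let $B\subseteq G$ be a feasible set with $u(B)=f(u_G)$, and put $w=u_B$ and $A=W\setminus B$. The set $A$ may contain bidders of both colors.

Every feasible $S\supseteq A$ satisfies $u(A)+w(S)\le u(S)\le u(W)=u(A)+w(W)$. Therefore
\[
w(W)=h_A(w)\qquad\text{and}\qquad f(u)=u(A)+h_A(w).
\]
Let $a\in A$, and let $S$ attain $h_{A-a}(w)$. The set $(A-a)\cup(S\cap B)$ is feasible and avoids $a$, so $f(u_{E-a})\ge u(A-a)+h_{A-a}(w)$. It follows that $\tau_a\ge h_{A-a}(w)-h_A(w)$. Using $u_i\ge\tau_i$ for the green members of $A$, we obtain
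\[
u(W\cap G)+\tau(W\cap R)\ \ge\ w(W)+\tau(A)\ \ge\ D_A(w)\ \ge\ \gamma(\Mat)\,f(u_G).
\]
The last step holds because $D_A$ is positively homogeneous. Taking expectations and applying Lemma~\ref{lem:credit} shows that MyerOPT is $\gamma(\Mat)$-RMMB.

For the converse, let $A,B,w$ attain $\gamma(\Mat)$ and let $\eps>0$. Each $i\notin A$ is green and has the deterministic value $w_i$, so $\OPT(G)=1$. Each $a\in A$ is red, and her specified distribution is exponential with mean $\eps$, so $\phi_a(z)=z-\eps$. Let each red bidder bid any amount above $1+\eps$.

Each red virtual value exceeds the total green value. Hence all of $A$ wins, and the green winners pay $h_A(w)$. For the same reason, a best feasible set avoiding $a$ contains $A-a$ and has weight $u(A-a)+h_{A-a}(w)$. If $a$ bids $z$, some feasible set containing her has weight $\phi_a(z)+u(A-a)+h_A(w)$. She therefore wins whenever $z>h_{A-a}(w)-h_A(w)+\eps$, and pays at most this amount. The revenue is at most $\gamma(\Mat)+|A|\eps$, and $\eps$ was arbitrary.
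\end{proof}

Say that $\Mat$ has the {\em single-eviction property} if, for every $S\in\Ind$ and $y\notin S$, either $S+y\in\Ind$ or $S-a+y\in\Ind$ for some $a\in S$.

\begin{corollary}\label{cor:trichotomy}
Let $\Mat$ be a market of rank $r$.
\begin{enumerate}
\item If $\Mat$ is a matroid, then $\gamma(\Mat)=1$.
\item If $\Mat$ has the single-eviction property and is not a matroid, then $1/r\le\gamma(\Mat)<1$.
\item If $\Mat$ lacks the single-eviction property, then $\gamma(\Mat)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems 1 and 2 of~\cite{ADK20}, MyerOPT is $1$-RMMB exactly on matroids. So $\gamma(\Mat)=1$ exactly on matroids.

Suppose that the property holds and let $A,B,w$ attain $\gamma(\Mat)$. Some $y\in B$ has $w_y\ge1/r$. Either $h_A(w)\ge w_y$, or $h_{A-a}(w)\ge w_y$ for some $a\in A$. In both cases $D_A(w)\ge w_y$.

If the property fails for $S$ and $y$, take $A=S$ and $B=\{y\}$. Then $h_A(w)$ and all the $h_{A-a}(w)$ are zero.
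\end{proof}

The middle case occurs, and its lower bound cannot be improved.

\begin{example}
Let $E$ be the disjoint union of $A$ and $B$, where $|A|=3$ and $|B|=r\ge4$. Call $S$ feasible if $|S|\le r$ and $|S\cap P|\le1$ for some $P\in\{A,B\}$. To add $y$ to such a set, evict the element of $S\cap P$ if there is one and $y\in P$. Otherwise evict an arbitrary element if the size limit requires it. So the single-eviction property holds. For $w$ uniform on $B$ we have $h_A(w)=h_{A-a}(w)=1/r$ for all $a\in A$. Hence $\gamma(\Mat)=1/r$.
\end{example}

\begin{remark}
On a non-matroid, no truthful mechanism at all is $1$-RMMB. Take the distributions from the proof of Theorem~\ref{thm:exact}, with $\gamma(\Mat)+|A|\eps<1$. A $1$-RMMB mechanism is optimal when $G=E$, so by Lemma~\ref{lem:myerson} it maximizes total virtual value at almost every profile. By Fubini's theorem, for almost every $b_A\in(1+\eps,\infty)^A$ it serves all of $A$, and each $a\in A$ would still win with certainty at bids arbitrarily close to $h_{A-a}(w)-h_A(w)+\eps$. Truthfulness then bounds the revenue at $b_A$ by $\gamma(\Mat)+|A|\eps<\OPT(E\setminus A)$.
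\end{remark}

\section{Matroid Intersection Markets}

The matchings of a path with three edges form an intersection of two matroids. Adding the middle edge to the two outer ones takes two evictions, so $\gamma=0$. This is the basic counterexample of~\cite{ADK20}. Ignoring bidders at random repairs it, and it repairs every intersection of $k$ matroids if the sampling rate is chosen as follows.

\paragraph{{\sc SampleOPT}}
With probability $1/(4k-1)$, run MyerOPT on $E$. Otherwise draw $s$ uniformly from the real interval $[1,2k]$, keep each bidder independently with probability $1/s$, and run MyerOPT on the bidders who are kept.

\medskip
The rate is random so that the VCG payments integrate to a simple expression. Let $X_\rho$ contain each bidder independently with probability $\rho$.

\begin{lemma}\label{lem:russo}
Fix the bids in any market and let $g(\rho)=\E f(u_{X_\rho})$. If $m>1$, $s$ is uniform in $[1,m]$, and MyerOPT is run on $X_{1/s}$, then
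\[
\E[\tau(W)]=\frac{m\,g(1/m)-g(1)}{m-1}.
\]
\end{lemma}

\begin{proof}
Deleting a loser does not change the maximum weight. So for every $X$,
\[
\tau(W)=f(u_X)-\sum_{i\in X}\bigl(f(u_X)-f(u_{X-i})\bigr).
\]
Differentiating the polynomial $g$ gives the Margulis--Russo formula $g'(\rho)=\sum_{i}\E[f(u_{X_\rho+i})-f(u_{X_\rho-i})]$. Thus at rate $\rho$ the expectation of $\tau(W)$ is $g(\rho)-\rho g'(\rho)$. For $\rho=1/s$ this equals $\frac{d}{ds}[s\,g(1/s)]$. Now average over $s$.
\end{proof}

\begin{theorem}\label{thm:intersection}
On every intersection of $k$ matroids, {\sc SampleOPT} is truthful and $\frac1{4k-1}$-RMMB.
\end{theorem}

\begin{proof}
The sample does not depend on the bids, so the mechanism is truthful. Fix the bids. Let $W^*$ be the set chosen by MyerOPT on $E$, let $B\subseteq G$ be feasible with $u(B)=f(u_G)$, and put $B'=B\setminus W^*$ and $m=2k$.

Let $X=X_{1/m}$ and $Z=X\cap W^*$. Apply Lemma~\ref{lem:evict} to $W^*$ and $B'$ in each of the $k$ matroids, and let $Q$ be the union of the resulting sets. Then $Z\cup(B'\setminus Q)$ is feasible and $\E[u(Q)]\le u(B')/2$. The set $Q$ is determined by $Z$, so it is independent of $X\cap B'$. Consequently
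\[
g(1/m)\ \ge\ \E\bigl[u(Z)+u(X\cap(B'\setminus Q))\bigr]\ \ge\ \frac{u(W^*)}{m}+\frac{u(B')}{2m}.
\]
Since $g(1)=u(W^*)$, the quantity in Lemma~\ref{lem:russo} is at least $u(B')/(4k-2)$.

Now average over the green values. By Lemma~\ref{lem:credit}, the sampling branch earns at least $\E[u(B\setminus W^*)]/(4k-2)$. In the other branch the green bidders alone pay $\E[u(W^*\cap G)]\ge\E[u(B\cap W^*)]$. The expected revenue is therefore at least
\[
\frac{1}{4k-1}\,\E[u(B\cap W^*)]+\frac{4k-2}{4k-1}\cdot\frac{\E[u(B\setminus W^*)]}{4k-2}=\frac{\OPT(G)}{4k-1}.\qedhere
\]
\end{proof}

\section{General Downward-Closed Markets}\label{sec:general}

From now on the red bidders may be adaptive. This defeats MyerOPT even when a single item is for sale.

\begin{example}
Let $0<\eps<1/3$. A green bidder has value $1/\eps$ with probability $\eps(1-\eps)$ and value $1$ otherwise. Then $\OPT(G)=1$, and the virtual value of the bid $1$ lies in $(0,2\eps]$. A red bidder is specified to be exponential with mean $\eps$. When the green value is $1$, she bids $1$, wins, and pays at most $3\eps$. Otherwise she bids $0$, and the green bidder pays $1$. The expected revenue is at most $4\eps$.
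\end{example}

We first show that matroids admit a constant guarantee nonetheless. The single-item case will be an ingredient of our mechanism for general markets.

\subsection{Matroids with Adaptive Red Bidders}

In a matroid, let $s_i(b)$ be the least $t\ge0$ such that $i$ is not spanned by $\{j\ne i:b_j>t\}$. It does not depend on $b_i$ and is nondecreasing in the other bids. The VCG auction selects the greedy basis and charges each winner $s_i(b)$. Call its revenue $\VCG(b)$. We need two standard facts, proved in the Appendix.

\begin{lemma}\label{lem:vcg}
In a matroid, the set $\{i:b_i>s_i(b)\}$ is independent, and every independent set $S$ satisfies $\sum_{i\in S}\min\{b_i,s_i(b)\}\le\VCG(b)$.
\end{lemma}

Let $P_i(s)$ be the smallest maximizer of $zq_i(z)$ over $z\ge s$. It exists because $zq_i(z)$ is upper semicontinuous and tends to zero at infinity. From the definition,
\begin{equation}\label{eq:stable}
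s\le s'\le P_i(s)\quad\Longrightarrow\quad P_i(s')=P_i(s).
\end{equation}

\paragraph{{\sc Lookahead}}
Offer each bidder $i$ the price $P_i(2s_i(b))$, provided that this price is positive. Serve everybody whose bid is at least her offer.

\medskip
A bidder who is served has $b_i>s_i(b)$, so the outcome is feasible. The auction is truthful because no offer depends on the recipient's bid. Call its revenue $\Look(b)$.

\begin{proposition}\label{prop:matroid}
On a matroid with adaptive red bidders, $\OPT(G)\le\E[\Look(b)]+4\,\E[\VCG(b)]$. Hence a mixture of the two auctions is adaptively $\frac15$-RMMB.
\end{proposition}

\begin{proof}
For $i\in G$ let $\sigma_i=s_i(v_G,0)$ and $\pi_i=P_i(2\sigma_i)$. These do not depend on $v_i$, and $\sigma_i\le s_i(b)$. The set $S=\{i\in G:v_i\ge\pi_i>0\}$ is independent, by Lemma~\ref{lem:vcg} applied to $(v_G,0)$.

Consider MyerOPT on $G$, and let $t_i$ be the critical bid of $i$. A winner with $t_i<2\sigma_i$ pays at most $2\min\{b_i,s_i(b)\}$, so such winners together pay at most $2\VCG(b)$. If $t_i\ge2\sigma_i$, then given the other green values, bidder $i$ pays at most $\pi_iq_i(\pi_i)$ in expectation. Thus
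\[
\OPT(G)\le\E[\pi(S)]+2\,\E[\VCG(b)].
\]
Now fix all the bids and let $i\in S$. If $2s_i(b)\le\pi_i$, then by~\eqref{eq:stable} bidder $i$ pays $\pi_i$ in {\sc Lookahead}. Otherwise $\pi_i\le2\min\{b_i,s_i(b)\}$. Therefore $\pi(S)\le\Look(b)+2\VCG(b)$.
\end{proof}

\subsection{A Mechanism for Every Market}

Let $\Mat$ be any market of rank $r$, and let $L\ge2$ be the least integer with $L^{L-1}\ge r$. Then $L=(1+o(1))\log r/\log\log r$. For each bidder $i$ and each $j\in\mathbb{Z}$, fix a price $\pi_{ij}$ that maximizes $zq_i(z)$ over $z\in[L^j,L^{j+1}]$.

\paragraph{{\sc Ladder}}
\begin{enumerate}
\item For each bidder $i$, independently, draw a uniform residue $a_i$ modulo $L$. Her {\em rungs} are the prices $\pi_{ij}$ with $j\equiv a_i\pmod L$.
\item Put each bidder in a sample $T$ independently with probability $1/2$. Members of $T$ lose. Let $M$ be the highest bid in $T$. If $T$ is empty or $M=0$, stop.
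\item Offer each bidder outside $T$ her highest rung that is at most $M$.
\item Among the bidders whose bids are at least their offers, serve a feasible set of maximum total price, breaking ties by a fixed order. Charge the winners their offers.
\end{enumerate}

A bid from outside $T$ matters only through whether it meets the offer, so {\sc Ladder} is truthful. Call its expected revenue $\Lad(b)$. Let $Y_i$ be the highest rung of $i$ that is at most $b_i$, with $Y_i=0$ if $b_i=0$. Fix a cap $\theta\ge0$, which is used only in the analysis, and put $y_i=\min\{Y_i,\theta\}$.

The analysis has two halves. First, the rungs are so far apart that only one rung per bidder is relevant, and {\sc Ladder} collects a constant fraction of the rounded welfare, up to the top two bids. Let $b_{(2)}$ be the second-highest bid, or zero if there is only one bidder.

\begin{lemma}\label{lem:extract}
For all bids $b$ we have $\E f(y)\le\theta+2b_{(2)}+8\Lad(b)$, where the expectation is over the residues.
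\end{lemma}

\begin{proof}
If $b_{(2)}=0$ then $f(y)\le\theta$, so assume $b_{(2)}>0$. Fix the residues, and name the bidders so that $1$ and $2$ have the highest and second-highest bids. Let $S$ attain $f(y)$, and let $S'$ consist of the $i\in S\setminus\{1,2\}$ with $Y_i>b_{(2)}/r$. Since $y_1\le\theta$, $y_2\le b_{(2)}$ and $|S|\le r$, we have $f(y)\le\theta+2b_{(2)}+Y(S')$.

With probability $1/4$ we have $1\notin T$ and $2\in T$, and then $M=b_{(2)}$. Consecutive rungs differ by a factor of at least $L^{L-1}\ge r$. So for $i\in S'$, the rung $Y_i$ is at most $M$ and the next rung exceeds $M$. On this event each member of the feasible set $S'\setminus T$ is offered $Y_i$ and accepts. The revenue, averaged over $T$, is thus at least $Y(S')/8$.
\end{proof}

Second, rounding costs only a factor $2L$. A given price is a rung with probability $1/L$, and it may be $L$ times lower than the ideal price. The next proof shows that these two losses add rather than multiply.

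\begin{lemma}\label{lem:round}
Let $\delta_i=\sup_{z>\theta}zq_i(z)$. Then $\OPT(G)\le2L\,\E f(y_G)+\sum_{i\in G}\delta_i$.
\end{lemma}

\begin{proof}
The variables $y_i$, $i\in G$, are independent, because $y_i$ is a function of $v_i$ and $a_i$. By Lemma~\ref{lem:compare} it suffices to show that, for $i\in G$ and $t\ge0$,
\begin{equation}\label{eq:dominate}
\E(u_i-t)^+\le\E(2Ly_i-t)^++\delta_i .
\end{equation}
Assume that the left side is positive. Consider selling to $i$ exactly when $\phi_i(v_i)>t$, and let $z$ be the critical bid. Lemma~\ref{lem:myerson} gives $z\ge t$ and
\[
\E(u_i-t)^+\le\E\bigl[\phi_i(v_i)\one[\phi_i(v_i)>t]\bigr]\le zq_i(z).
\]
In particular $z>0$. Choose $j$ with $z\in[L^j,L^{j+1}]$ and let $\pi=\pi_{ij}$. Then $zq_i(z)\le\pi q_i(\pi)$ and $t\le L\pi$.

If $\pi>\theta$, then $\pi q_i(\pi)\le\delta_i$ and~\eqref{eq:dominate} follows. Otherwise $y_i\ge\pi$ whenever $a_i\equiv j$ and $v_i\ge\pi$. Hence
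\[
\E(2Ly_i-t)^+\ge\frac{q_i(\pi)}{L}\,(2L\pi-L\pi)=\pi q_i(\pi).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:general}
Every market of rank $r$ has a truthful mechanism that is adaptively $\frac1{50L}$-RMMB, where $L\ge2$ is the least integer with $L^{L-1}\ge r$.
\end{theorem}

\begin{proof}
With probability $8/25$ run {\sc Ladder}. Otherwise sell a single item, using {\sc Lookahead} with probability $3/25$ and VCG with probability $14/25$. Both are run on the uniform matroid of rank one, so $\VCG(b)=b_{(2)}$. Let $O_1$ be the optimal revenue from selling a single item to $G$. Proposition~\ref{prop:matroid} gives $O_1\le\E[\Look+4\VCG]$.

Let $\theta\ge0$ be the least number with $\sum_{i\in G}\Pr[v_i>\theta]\le1$. If $\theta>0$ then $\sum_{i\in G}q_i(\theta)\ge1$, so posting the price $\theta$ to $G$ makes a sale with probability at least $1-1/e$. Thus $\theta\le2O_1$. Next, take any prices $z_i>\theta$ and offer them to the green bidders in uniformly random order. As $\sum_{i\in G} q_i(z_i)\le1$, each bidder finds the item unsold with probability at least $1/2$. Thus $\sum_{i\in G}\delta_i\le2O_1$.

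Combining these bounds with Lemmas~\ref{lem:extract} and~\ref{lem:round}, we get
\begin{align*}
\OPT(G)&\le2O_1+2L\bigl(2O_1+\E[2\VCG+8\Lad]\bigr)\\
&\le2L\bigl(3O_1+\E[2\VCG+8\Lad]\bigr)\\
&\le2L\,\E[3\Look+14\VCG+8\Lad]\ =\ 50L\,\E[\Rev].\qedhere
\end{align*}
\end{proof}

\subsection{A Matching Lower Bound}

In the hard instance the green bidders are divided into {\em slots}, and each slot supplies at most one winner. The right price for a slot depends on its size, which the auctioneer could normally estimate from the losing bids. After seeing the green values, the red bidders surround the intended winners with decoy losers, one family for every plausible vector of slot sizes. The losing bids then no longer reveal the right prices. Different families conflict with each other, so the decoys themselves are worth little.

We need a market in which such decoys can always be placed without giving away which family is the real one. Following~\cite{HL00}, we represent graphs by sets. Fix an integer $d\ge2$ and a finite set $U$ of items. A {\em placement} of a graph assigns to each vertex a bundle of $d$ items, so that adjacent vertices share exactly one item, nonadjacent vertices share none, and no item lies in three bundles.

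\begin{lemma}\label{lem:place}
Let $H$ be a graph with all degrees at most $d$ and at most $|U|/d$ vertices, and let $H'$ be an induced subgraph. Then $H$ has a placement, and every placement of $H'$ extends to $H$. A uniformly random extension of a uniformly random placement of $H'$ is a uniformly random placement of $H$.
\end{lemma}

\begin{proof}
To place $H$, use one item for each edge and fill up the bundles with private items. Any two placements of a graph differ by a permutation of $U$: match the items of corresponding edges, then the remaining items of corresponding vertices, then the unused items. Restriction from $H$ to $H'$ commutes with permutations of $U$. So all placements of $H'$ have the same positive number of extensions.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $L\ge4$ and $r\ge L^{2L}$ be integers. There is a market of rank $r$ on which no truthful mechanism is adaptively $c$-RMMB for any $c>48/L$, even if all specified distributions are identical.
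\end{theorem}

The largest admissible $L$ is $\Theta(\log r/\log\log r)$, so this matches Theorem~\ref{thm:general}.

\begin{proof}
Put $K=L^2$ and $N=K^2$. Every bidder has the specified distribution $F$ on $\{0,K,K^2,\dots,K^L\}$ given by
\[
\Pr[v\ge K^\ell]=\alpha_\ell:=N^{-\ell}/L\qquad(1\le\ell\le L).
\]
We also set $\alpha_{L+1}=0$.

\paragraph{Slots.}
A slot of {\em level} $\ell$ consists of $N^\ell$ bidders with independent values from $F$. It is {\em clean} if one member has value exactly $K^\ell$ and all the others have smaller values. The probability of this event is
\begin{equation}\label{eq:clean}
\eps_\ell=N^\ell(\alpha_\ell-\alpha_{\ell+1})(1-\alpha_\ell)^{N^\ell-1}\in\Bigl[\frac1{2L},\frac1L\Bigr],
\end{equation}
where the lower bound uses $(1-1/N)(1-1/L)\ge1/2$. If the slot is not clean, then its top value is at most $K^{\ell-1}$, or two of its values are at least $K^\ell$, or some value exceeds $K^\ell$. Hence
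\begin{equation}\label{eq:dirty}
\E\bigl[\text{top value}\cdot\one[\text{not clean}]\bigr]\le K^{\ell-1}+\frac{K^\ell}{2L^2}+\sum_{k>\ell}\frac{K^kN^{\ell-k}}{L}\le2K^{\ell-1}.
\end{equation}

\paragraph{Types.}
Let $\lambda$ be the distribution on $\{1,\dots,L\}$ with $\lambda(\ell)$ proportional to $K^{-\ell}$, and let
\[
\mu=\E_{\ell\sim\lambda}[K^\ell]=\frac{L}{\sum_{\ell=1}^LK^{-\ell}}\ge\frac{LK}{2}.
\]
For $t\in\{1,\dots,L\}^r$ write $\|t\|=\sum_jK^{t_j}$. The set of {\em types} is $\Types=\{t:\|t\|\le2r\mu\}$. It is closed under lowering coordinates. Under $\lambda^r$, the variable $\|t\|$ has mean $r\mu$ and variance at most $r\mu K^L$. Outside $\Types$ we have $\|t\|\le2(\|t\|-r\mu)^2/(r\mu)$. Since $r\ge K^L$ and $\mu\ge4$, it follows that
\begin{equation}\label{eq:type}
\E\bigl[\|t\|\bigm|t\in\Types\bigr]\ge\E\bigl[\|t\|\,\one[t\in\Types]\bigr]\ge r\mu-2K^L\ge r\mu/2 .
\end{equation}

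\paragraph{The market.}
For $t\in\Types$, let $\Gamma_t$ be the disjoint union of $r$ cliques, the $j$-th having $N^{t_j}$ vertices. For $J\subseteq\{1,\dots,r\}$, define a graph $H(t,J)$ with the following labelled vertices:
\begin{itemize}
\item for each $j\notin J$, a set of $N^{t_j}$ vertices with label $j$;
\item for each $j\in J$, one {\em core} vertex $c_j$ with label $j$;
\item for each $t'\in\Types$ that agrees with $t$ outside $J$, a {\em petal}, which contains $N^{t'_j}-1$ vertices with label $j$ for each $j\in J$.
\end{itemize}
Two vertices are adjacent if they have the same label or lie in two different petals. Deleting all petals but that of $t$ leaves a copy of $\Gamma_t$. The graph $H(t,J)$ depends on $t$ only through its coordinates $t_{-J}$ outside $J$.

Choose $d$ and $U$ large enough for Lemma~\ref{lem:place} to apply to all of these finitely many graphs. The market has one bidder for each $d$-element subset of $U$. A set of bidders is feasible if it has at most $r$ members and their bundles are pairwise disjoint. The rank is $r$.

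\paragraph{The adversary.}
Draw $t$ from $\lambda^r$ conditioned on $\Types$, and draw a uniformly random placement of $\Gamma_t$. The bidders of this placement are green, and its cliques are the slots. All other bidders are red.

Once the green values have been drawn, let $J$ be the set of clean slots. Identify $\Gamma_t$ with its copy in $H=H(t,J)$, sending the top bidder of each clean slot $j$ to $c_j$ and matching the other vertices of each slot in a fixed order. Extend the placement to $H$ uniformly at random. A red bidder with label $j$ in the petal of $t'\ne t$ bids an independent sample from $F$ conditioned on being below $K^{t'_j}$. Red bidders outside the placement bid zero.

For each choice of $t$ and of the green placement, this is a legitimate adaptive strategy. So a mechanism that is adaptively $c$-RMMB has $\E[\Rev]\ge c\,\E[\OPT(G)]$ over the whole experiment. An auctioneer facing only $G$ can post the price $K^{t_j}$ in slot $j$ and serve one taker per slot. By~\eqref{eq:clean} and~\eqref{eq:type},
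\begin{equation}\label{eq:bench}
\E[\OPT(G)]\ge\frac{r\mu}{4L}.
\end{equation}

\paragraph{Revenue from outside the core.}
Here we bound expected payments by the winners' bids. A feasible set meets at most one petal and contains at most one bidder of each label. In the petal of $t'$, the bids with label $j$ are at most $K^{t'_j-1}$. So the petals yield at most $2r\mu/K$. By~\eqref{eq:dirty}, the slots that are not clean yield at most $4r\mu/K$ in expectation. The total is at most $6r\mu/L^2$.

\paragraph{Revenue from the core.}
Let $\omega$ record the placement of $H$ and the bids at all its non-core vertices. We claim that the law of $\omega$ given $(t,J)$ depends only on $(t_{-J},J)$.

Given $t$, the values at the vertices of $\Gamma_t$ are independent of its placement. By Lemma~\ref{lem:place}, given $(t,J)$ the placement of $H$ is therefore uniform and independent of the bids at the vertices. The slots $j\notin J$ are independent slots of level $t_j$, each conditioned on not being clean. Independently of these, in the petal of each $t'$ the bids with label $j$ are independent samples from $F$ conditioned on being below $K^{t'_j}$. For $t'\ne t$ this holds by construction. For $t'=t$ it holds because these are the other members of a clean slot. This description does not involve the coordinates of $t$ in $J$, which proves the claim.

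The joint probability of $(t,J)$ is proportional to
\[
\one[t\in\Types]\,\prod_{j=1}^rK^{-t_j}\,\prod_{j\in J}\eps_{t_j}\,\prod_{j\notin J}(1-\eps_{t_j}).
\]
Fix $j$, and condition on a set $J\ni j$, on $\omega$, and on all coordinates of $t$ except $t_j$. This determines the bidder placed at $c_j$ and all bids other than hers. She bids $K^{t_j}$. By the claim, the conditional probability of $t_j=\ell$ is proportional to $K^{-\ell}\eps_\ell$ on an initial segment of $\{1,\dots,L\}$, and is zero beyond it. By~\eqref{eq:clean}, the conditional probability of $t_j\ge\ell$ is at most
\[
\frac{\sum_{k=\ell}^{L}K^{-k}\eps_k}{K^{-1}\eps_1}\le\frac{2K^{1-\ell}}{1-1/K}\le3K^{1-\ell}.
\]
So no posted price earns more than $3K$ from her in expectation, and hence no truthful mechanism does. Since $\E|J|\le r/L$ and $K\le2\mu/L$, the core yields at most $3Kr/L\le6r\mu/L^2$.

\medskip
Altogether $\E[\Rev]\le12r\mu/L^2$. Comparing with~\eqref{eq:bench} gives $c\le48/L$.
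\end{proof}

\section{Open Questions}

The main remaining problem is the second question of~\cite{ADK20} in its full generality: is a constant fraction of $\OPT(G)$ achievable on every market when the red bids are fixed in advance? Theorem~\ref{thm:general} limits the loss to $O(\log r/\log\log r)$. By Theorem~\ref{thm:lower}, any asymptotic improvement by a truthful mechanism must use the independence of the red bids from the green values. Non-truthful mechanisms, which that question also allows, are outside the scope of our lower bound.

It would also be interesting to find the right dependence on $k$ for intersections of $k$ matroids. We do not know whether the linear loss in Theorem~\ref{thm:intersection} is necessary, or whether prices like those of {\sc Ladder} can reduce it to a logarithmic one.

\appendix

\section{Missing proofs}

\begin{proof}[Proof of Lemma~\ref{lem:evict}]
Start from $Z$ and scan $B$ in a fixed order of nonincreasing weight, adding each element that keeps the set independent. Let $Q(Z)$ be the set of rejected elements. For $t\ge0$ the set $B_t=\{i\in B:u_i>t\}$ is a prefix of the scan, so
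\[
|Q(Z)\cap B_t|=\nu_t(Z):=|Z|+|B_t|-\rk(Z\cup B_t).
\]
The function $\nu_t$ is supermodular on subsets of $W$, and $\nu_t(\emptyset)=0$. It is therefore superadditive on disjoint sets. Also $\nu_t(W)\le|B_t|$, because $W$ is independent. Assign the elements of $W$ independently and uniformly to $m$ parts $Z_1,\dots,Z_m$. Each part is distributed as $Z$, so
\[
m\,\E[\nu_t(Z)]=\E\sum_{j=1}^m\nu_t(Z_j)\le\nu_t(W)\le|B_t| .
\]
Integrating over $t\ge0$ gives $m\,\E[u(Q(Z))]\le u(B)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Fix all weights except the $i$-th. Let $\beta$ be the maximum of $w(S)$ over feasible $S\not\ni i$, and let $\beta'$ be the maximum of $w(S-i)$ over feasible $S\ni i$. Downward closure gives $t:=\beta-\beta'\ge0$, and
\[
f(w)=\max\{\beta,\ w_i+\beta'\}=\beta+(w_i-t)^+ .
\]
Take $X$ and $Y$ to be independent of each other, and replace $X_i$ by $Y_i$ one coordinate at a time. Conditioning on the other coordinates shows that the $i$-th replacement lowers the expectation of $f$ by at most $\delta_i$.
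\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vcg}]
A lowest bidder $i$ on a circuit is spanned by the other members of the circuit, so $s_i(b)\ge b_i$. Hence $\{i:b_i>s_i(b)\}$ contains no circuit.

For $t\ge0$ let $E_t=\{i:b_i>t\}$ and $C_t=\{i:\min\{b_i,s_i(b)\}>t\}$. Then $C_t$ is the union of the circuits contained in $E_t$. The greedy basis $W$ meets $E_t$ in a basis of $E_t$. Each element of $C_t\setminus W$ forms a circuit with elements of $W\cap E_t$, and this circuit lies in $C_t$. So $W\cap C_t$ spans $C_t$, and $|S\cap C_t|\le|W\cap C_t|$ for every independent $S$. Integrating over $t$ gives
\[
\sum_{i\in S}\min\{b_i,s_i(b)\}\le\sum_{i\in W}\min\{b_i,s_i(b)\}\le\VCG(b).\qedhere
\]
\end{proof}

\end{document}
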